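\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbf P^1}
\newcommand{\hig}{\mathcal Higgs}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Hom}{\mathcal Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Poincar\'e sheaf without positivity]{Poincar\'e sheaf on the stack of Higgs bundles with values in an arbitrary line bundle}
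\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Higgs bundles on a smooth projective curve with values in any line bundle, allowing simple poles with residues of rank at most one. In rank two we construct a maximal Cohen--Macaulay Poincar\'e sheaf with no assumption on the degree of the line bundle, on semistability, or on the characteristic. We then show that this statement is false in rank three, for $O(l)$ on $\p$ with any $l\le-3$. Thus Arinkin's theorem does not extend to all nonreduced planar curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e sheaf}
Let $C$ be a projective curve on a smooth surface, and let $F,G$ be pure sheaves with Fitting support $C$. Call the pair \emph{transverse} if at every point of $C$ one of the two sheaves is invertible. With $\lambda=\det R\Gamma$, the Poincar\'e line bundle on transverse pairs is
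\begin{equation}\label{P}
\cP(F,G)=\lambda(F\otimes G)\otimes\lambda(O_C)\otimes\lambda(F)^{-1}\otimes\lambda(G)^{-1}.
\end{equation}
For integral $C$, Arinkin \cite{A} extended it to a maximal Cohen--Macaulay (MCM) sheaf on all pairs. Li \cite{L1} treated nonreduced spectral curves of semistable rank two Higgs bundles on $\p$ with values in $O(l)$, $l\ge2$, in characteristic zero. His multiple curves have positive normal bundle. We ask whether this positivity is needed. It is not needed for double curves in this setting, but it cannot be dropped for triple curves.

\subsection{Main result}
Let $k$ be an algebraically closed field and $X$ a smooth projective curve of genus $g$. Fix a line bundle $L$ of degree $l$, and a reduced divisor $\Sigma$ of degree $N\ge0$ with equation $\sigma$. When $l<0$, ordinary Higgs bundles have no reduced spectral curves, so we allow poles on $\Sigma$.

\begin{definition}
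A Higgs bundle of rank $r$ is an inclusion $\iota:E\to E'$ of rank $r$ bundles whose cokernel is a line bundle on $\Sigma$, together with a map $\phi:E\to E'\otimes L$. Their stack is denoted $\hig$.
\end{definition}

For $\Sigma=\emptyset$ this is the usual notion. The polynomial $\det(y\iota-\phi)=\sigma y^r+b_1y^{r-1}+\dots+b_r$ defines the Hitchin map
\[h:\hig\to H=\bigoplus_{i=1}^rH^0(L^i(\Sigma)).\]
On the ruled surface $S$ completing the total space of $L$, with coordinates $(y:z)$, we identify a Higgs bundle with the cokernel of $y\iota-z\phi:E\otimes L^{-1}(-1)\to E'$. Its Fitting support is the spectral curve, and its direct image on $X$ is $E'$. It is \emph{regular} if it is invertible on the spectral curve.

Put $Z=\hig\times_H\hig$, and let $Z^{reg}$ consist of pairs of regular Higgs bundles. The expected dimensions of $\hig$ and $Z$ are
\[d_1=r^2l+(2r-1)N,\qquad d=2d_1-\dim H.\]
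Let $Z^{good}$ be the largest open substack of $Z$ of pure dimension $d$ in which the complement of $Z^{reg}$ has codimension at least two. It is a local complete intersection, and an MCM extension of $\cP$ to it is unique.

\begin{theorem}\label{main}
Let $r=2$. Let $k$, $X$ and $L$ be arbitrary, and suppose that the general spectral curve is integral.
\begin{enumerate}
\item $\cP$ extends to an MCM sheaf on $Z^{good}$.
\item $Z^{good}=Z$ for all sufficiently large $N$. This also holds if $N=0$, $l\ge\max(1,2g-1)$ and $\operatorname{char}k=0$.
\item If $l\ge2g-2$, the extension is flat over the smooth locus of either factor.
\end{enumerate}
\end{theorem}

It is natural to expect the same statement in every rank. Our second theorem disproves this.

\begin{theorem}\label{counter}
Let $r=3$, $\operatorname{char}k=0$, $X=\p$ and $L=O(l)$ with $l\le-3$. For all sufficiently large $N$, the stack $Z=Z^{good}$ is a normal local complete intersection, but $\cP$ has no MCM extension to $Z$. It has none even after the second factor is restricted to the smooth locus of $\hig$.
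\end{theorem}

\begin{remark}
By scaling the Higgs fields, the failure occurs over $\sigma y^3=0$, a triple rational curve together with reduced fibers. The obstruction we find has rank $\binom{h^1(L)}2$, so it disappears exactly for $l\ge-2$. We do not settle the extension problem for $r\ge3$ and $l\ge2g-2$.
\end{remark}

\subsection{Review of previous work}
In \cite{L2} Li extended his result to $\hig\times_H\hig_{ss}$ for $r=2$, $N=0$ and $l\ge2g-1$. Theorem~\ref{main} contains the theorem of \cite{L1}, and that of \cite{L2} for $l>0$. For generically regular Higgs fields see also \cite{F}. Toda \cite{T1,T2} uses the Poincar\'e sheaf over reduced spectral curves, and singles out its extension as a main obstacle to the Dolbeault Langlands conjecture. That conjecture concerns $L=K_X$ and is not contradicted by Theorem~\ref{counter}.

The following known result is used only for Theorem~\ref{counter}. It is due to \cite{A} for integral curves. See \cite{MRV2} and \cite[\S1]{L1} for reduced curves and stacks.

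\begin{theorem}\label{reduced}
In characteristic zero, over a family of reduced curves on a smooth surface, $\cP$ extends to a sheaf on all pairs of rank one torsion-free sheaves. The extension is flat over both factors with MCM fibers. It satisfies $\cP(F^\vee,G)\simeq\cP(F,G)^\vee$, and $\cP(F\otimes A,G)\simeq\cP(F,G)\otimes\cP(A,G)$ for invertible $A$.
\end{theorem}

\subsection{Outline of the construction}
We restrict the first variable to direct sums of rank one Higgs bundles. There $\cP$ is described by direct images of line bundles from spaces of flags. This is a coherent version of Laumon's Eisenstein series \cite{La}, in line with the expected compatibility with parabolic induction discussed in \cite{T1}.

In rank two the higher direct images vanish when $l$ is large (Section 4). In Section 5 we lift the MCM property from the direct sums to a neighborhood. We then lower the degree of $L$ by integrating over Hecke modifications. In rank three we exhibit a nonzero first direct image (Section 6).

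\section{Preliminaries}

\subsection{Cohen--Macaulay sheaves}
Local assertions about stacks are checked on smooth charts. We use three standard facts on Gorenstein schemes; see \cite[Lemmas 2.2, 2.3]{A} and \cite[\S2.2]{L1}.
\begin{itemize}
\item An MCM sheaf is the direct image of its restriction to the complement of any closed set of codimension at least two.
\item Pullback along a map of finite Tor-dimension preserves MCM sheaves.
\item An MCM sheaf on a scheme flat over a smooth base is flat over that base.
\end{itemize}
The next lemma is a familiar Lefschetz argument; compare \cite{SGA,K}.

\begin{lemma}\label{lift}
Let $W_0\subset W$ be a regular embedding of Cohen--Macaulay schemes of finite type. Let $j:U\subset W$ be open, with $W_0\setminus U$ of codimension at least three in $W_0$. If $\cS$ is MCM on $U$ and $\cS|_{U\cap W_0}$ has an MCM extension to $W_0$, then $j_*\cS$ is MCM near $W_0$.
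\end{lemma}
\begin{proof}
By induction assume $W_0=\{t=0\}$. Near $W_0$ the complement of $U$ has codimension at least three, so $j_*\cS$ and $R^1j_*\cS$ are coherent by \cite[VIII]{SGA}. The hypothesis gives $R^1j_*(\cS/t\cS)=0$. Hence $t$ is surjective on $R^1j_*\cS$, which therefore vanishes near $W_0$. It follows that $j_*\cS/tj_*\cS=j_*(\cS/t\cS)$ is MCM on $W_0$.
\end{proof}

The second lemma is the argument behind Mumford's computation of the cohomology of the Poincar\'e bundle \cite[\S13]{M}.

\begin{lemma}\label{top}
Let $\rho:W\to W_0$ be smooth and projective of relative dimension $n$, with $W_0$ Gorenstein, and let $\cS$ be MCM on $W$. If $K=R\rho_*\cS[n]$ is supported in codimension at least $n$, then $K$ is a Cohen--Macaulay sheaf of codimension $n$, or zero.
\end{lemma}
\begin{proof}
Write $\mathbb D=R\Hom(-,O)$. We have $K\in D^{\le0}$ and $\mathbb DK=R\rho_*(\cS^\vee\otimes\omega_\rho)\in D^{\le n}$. The support condition gives $\mathbb DK\in D^{\ge n}$, and then $K=\mathbb D\mathbb DK\in D^{\ge0}$.
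\end{proof}

\section{Moduli of Higgs bundles with poles}

\subsection{Dimension estimates}
The stack $\fB$ of inclusions $E\subset E'$ is smooth of dimension $r^2(g-1)+(r-1)N$. Locally $\hig$ is a zero locus of expected dimension $d_1$ in a vector bundle over $\fB$. The regular locus is open in the relative Picard stack of the spectral curves. It is smooth over $H$ of relative dimension
\[f=\tbinom r2l+(r-1)N+r(g-1).\]
If all $H^1(L^i(\Sigma))$, $1\le i\le r$, vanish, then $d_1=\dim H+f$.

\begin{lemma}\label{good}
Assume this vanishing, and let $\dim h^{-1}(0)\le f+\epsilon$ with $\epsilon\ge0$. Then all fibers have dimension at most $f+\epsilon$. If the general spectral curve is smooth and the nonreduced ones have codimension at least $2+2\epsilon$, then $Z^{good}=Z$, and $Z$ is normal.
\end{lemma}
\begin{proof}
Scaling $\phi$ to zero gives the first claim. Over a reduced planar curve, line bundles are dense among rank one torsion-free sheaves. This follows by Abel maps from the density of Cartier divisors in the Hilbert scheme \cite[\S2]{MRV1}. So the complement of $Z^{reg}$ has dimension at most $d-2$. Serre's criterion gives normality.
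\end{proof}

From here to the end of Section 5 let $r=2$. Let $\cZ\subset\hig$ be the locus $\det\psi=0$, where we write $\psi$ for the Higgs field.

\begin{lemma}\label{strata}
We may take $\epsilon=\max(0,2g-2-l)$. If $l\ge2g+2$, then $h$ is flat, $\hig$ and $\cZ$ are local complete intersections, $\dim\cZ=2l+2N+g-1$, and:
\begin{enumerate}
\item at a point of $\cZ$ of codimension $c\le2$, the map $\psi$ has at most $c$ zeros, all simple;
\item if such a zero $x$ lies in $\Sigma$, then $c=2$ and $\ker(\psi/t)(x)\ne\ker\iota(x)$, where $t$ is a coordinate at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\psi$ has generic rank one. Let $\kappa',M\subset E'$ be the line subbundles generated by its kernel and image. Let $J\subset\Sigma$ be the set of points near which $\kappa'\subset E$. Then $\psi$ is a section of $\Hom(E'/\kappa',M)\otimes L(J)$, with divisor $\Delta$. The choice of $E\subset E'$ has $N-|J|$ parameters.

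If $\tr\psi=0$, then $M=\kappa'$. The two line bundles and the section have $g-1+\deg\Delta$ parameters. The extension $E'$ has $g-1-\deg\Hom(E'/M,M)$. The total is $2g-2+l+N=f$. The locus $\psi=0$ has dimension $4g-4+N$. This gives $\epsilon$, and the flatness and dimension statements follow. For $l\ge2g+2$ both loci have codimension at least three in $\cZ$.

If $\tr\psi\ne0$, let $T$ be the divisor of $M\to E'/\kappa'$. Then $T+\Delta$ is the divisor of $\tr\psi\in H^0(L(J))$. The bundle $E'$ is obtained from $M$ and $\kappa'$ by a gluing along $T$. The number of parameters is therefore
\[2(g-1)+(l+|J|+1-g)+(l+|J|-\deg\Delta)+(N-|J|),\]
and the codimension is $\deg\Delta+N-|J|$. If $\Delta$ is nonreduced or meets $\Sigma$, the section $\tr\psi$ is special, and the codimension increases by at least one. This proves (1). In case (2) it forces $J=\Sigma$, which gives the assertion on kernels.
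\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (2) and (3), assuming (1)]
The nonreduced spectral curves are $\sigma(y-a)^2=0$ with $a\in H^0(L)$. In both cases of (2), the general curve is smooth and connected and Lemma~\ref{good} applies. In (3) the fibers of $h$ have dimension at most $f=d-d_1$. So $Z^{good}$, and any MCM sheaf on it, is flat over the smooth locus of each factor.
\end{proof}

\subsection{A local model}
Call $G$ \emph{elementary} at a point $p$ of the total space of $L$ if, in some frame, the first row of $y\iota-\phi_G$ generates the maximal ideal of $p$. In a family this row defines, \'etale locally, a section $p$ and a surjection $G\to O_p$. Near $p$ the kernel is invertible, generated by the second basis vector $e_2$. The following is the case of distinct points in Arinkin's formula.

\begin{lemma}\label{model}
Suppose that $Z$ has dimension $d$ at $(F,G)$. Suppose that $G$ is elementary at points $p_i$ over distinct $x_i\in X$, that the pair is transverse elsewhere, and that $H^0(L^2(\Sigma))\to\bigoplus k_{x_i}$ is onto. Put $G'=\ker(G\to\bigoplus O_{p_i})$. Then
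\begin{equation}\label{local}
\cP(F,G')\otimes\bigotimes_ip_i^*F
\end{equation}
is MCM near $(F,G)$ and equals $\cP$ on transverse pairs.
\end{lemma}
\begin{proof}
The sheaf $p_i^*F$ is the cokernel of a square matrix. Its determinant is the difference of the two characteristic polynomials at $p_i$. These determinants can be completed to a system of $\dim H$ equations for $Z$ in $\hig\times\hig$. Tensor the two-term complexes given by the matrices with the Koszul complex of the remaining equations. The result has length $\dim H$ and support of that codimension. It therefore resolves an MCM sheaf on $Z$.

If the curve is singular at $p_i$, the second row also vanishes there, so $G$ is not invertible. Thus on transverse pairs $F$ is invertible at $p_i$. The sequence $0\to F\otimes G'\to F\otimes G\to\bigoplus p_i^*F\to0$ then gives the last assertion.
\end{proof}

\subsection{Factorizations of the Higgs field}\label{factor}
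Assume $l\ge2g+2$. For a line bundle $M$ of degree $m$ put
\[a=\chi(E'\otimes M^{-1}),\qquad b=\chi(E^\vee\otimes M\otimes L),\qquad a+b=2l+N+4-4g.\]
Let $\cY_m$ classify a point of $\fB$, such an $M$, and maps
\[v:M\to E',\qquad w:E\to M\otimes L.\]
We require $v\ne0$ if $a\le b$, and $w\ne0$ otherwise. The formula $\psi=vw$ defines a proper map $\pi:\cY_m\to\cZ$, finite where $\psi\ne0$. The stack of rank one subsheaves of a varying bundle is smooth of the expected dimension. Hence the locus $vw=0$ has dimension $\dim\cZ-\max(a,b)$. So $\cY_m$ is a local complete intersection of its expected dimension, which is $\dim\cZ$.

Fix line bundles $M_1,M_2$ of degrees $m_1,m_2$. On $\cY_m$ put
\[\kappa=\det E\otimes M^{-1}\otimes L^{-1},\qquad
\cL=\lambda(M_1\otimes\kappa)^{-1}\otimes\lambda(M_2\otimes M)^{-1}.\]
The map $w$ induces $\kappa\to E$, with image $\ker w$ when $w$ is surjective.

\section{A cohomological vanishing result}
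\subsection{Direct images from $\cY_m$}

\begin{Proposition}\label{vanish}
If $l$ is large in terms of $g,m_1,m_2$, then $\pi_*\cL$ is MCM on $\cZ$, or zero, for every $m$.
\end{Proposition}

We first deal with the Picard variety.

\begin{lemma}\label{pic}
Let $V,V'$ be vector bundles on $X$, let $M$ be a universal line bundle on $X\times\Pic^m$, and let $\Theta$ be ample on $\Pic^m$. Then
\[\Theta\otimes\Sym^i\big(R\Gamma(X,V\otimes M^{-1})^\vee\big)\otimes\Sym^j\big(R\Gamma(X,V'\otimes M)^\vee\big)\]
has no hypercohomology in positive degrees. The symmetric powers are derived.
\end{lemma}
\begin{proof}
Consider the complexes $R\Gamma(T,\mathcal N)[\dim T]$, where $T$ is smooth and projective and $\mathcal N$ is a line bundle on $T\times\Pic^m$, algebraically trivial along $\Pic^m$. Call a complex admissible if it is built from these by extensions and shifts $[1]$. Tensor products of admissible complexes are admissible. Ample line bundles on an abelian variety have no higher cohomology \cite[\S16]{M}, so neither does the product of $\Theta$ with an admissible complex.

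It remains to show that $\Sym^j(R\Gamma(V\otimes M^{\pm1})^\vee)$ is admissible. By filtering $V$, assume it is a line bundle. Replacing $V$ by $V(-x)$ replaces $\Sym^j$ by the cone of $M_x^{\mp1}\otimes\Sym^{j-1}\to\Sym^j$. So we may assume $\deg V\gg0$. Let $\mathcal N$ be the descent of $(V\otimes M^{\pm1})^{\boxtimes j}$ to $X^{(j)}$. It has no higher cohomology on $X^{(j)}$, and its sections are the symmetric tensors. By Serre duality our complex is $R\Gamma(X^{(j)},\omega\otimes\mathcal N^{-1})[j]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanish}]
Work over a small affine chart of $\fB$. The bundle $\cL$ has degree $c=\chi(M_2\otimes M)-\chi(M_1\otimes\kappa)$ on the projective space of $v$, and
\[a+c=l+N+2-2g+m_2-m_1,\qquad b-c=l+2-2g+m_1-m_2.\]
Take $l$ so large that $-a<c<b$. Up to a bundle from the base, the dualizing sheaf of $\cY_m$ is $\omega=\lambda(E'\otimes M^{-1})^{-1}\otimes\lambda(E^\vee\otimes M\otimes L)^{-1}$. So $\omega\otimes\cL^{-1}$ has degree $b-a-c$, which lies in the same interval. Both bundles are a power of $O(1)$ times a bundle $\Theta$ whose class on $\Pic^m$ is twice the theta class.

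Suppose the condition defining $\cY_m$ is $v\ne0$; the other case is symmetric. Represent $R\Gamma(E'\otimes M^{-1})$ and $R\Gamma(E^\vee\otimes M\otimes L)$ by complexes of bundles $A=[A^0\to A^1]$ and $B=[B^0\to B^1]$. Then $\cY_m$ is cut out by a regular section of $A^1(1)\oplus B^1(-1)$ in the total space of $B^0(-1)$ over $\mathbf P(A^0)$. As $c>-a$, no term of the Koszul resolution of $\cL$ has higher cohomology along $\mathbf P(A^0)$. Its direct image to $\Pic^m$ is therefore
\[\bigoplus_{j\ge0}\Theta\otimes\Sym^{c+j}(A^\vee)\otimes\Sym^j(B^\vee).\]
Since $\cZ$ is affine over $\fB$, Lemma~\ref{pic} and base change give $R^{>0}\pi_*\cL=0$. The same applies to $\omega\otimes\cL^{-1}$, and Grothendieck duality finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\subsection{Line bundles of large degree}
Assume $l\ge2g+2$. Let $\cU\subset\hig$ be the open substack where $H^1(\Hom(E,E')\otimes L(-x))=0$ for all $x\in X$. It is smooth. Failure of regularity over a given $x$ means that $\phi(x)$ is a multiple of $\iota(x)$, which is three independent conditions. So the nonregular locus has codimension at least two in $\cU$. By flatness of $h$, so does the nontransverse locus in $\cU\times_H\hig$.

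\begin{Proposition}\label{large}
Fix $(E\subset E')\in\fB$. For large $l$, the bundle $\cP$ extends to an MCM sheaf $\tP$ on an open substack $\Omega\subset\cU\times_H\hig$ containing every pair $(F,G)$ in which $F$ has underlying bundles $E\subset E'$.
\end{Proposition}
\begin{proof}
Choose a line subbundle $M_1\subset E'$ that surjects onto $E'/E$, and put $M_2=E'/M_1$. Our point of $\fB$ specializes to $M_1(-\Sigma)\oplus M_2\subset M_1\oplus M_2$. For large $l$, the diagonal Higgs fields on these bundles define a map
\[Y=H^0(L(\Sigma))\times H^0(L)\to\cU,\qquad (a_1,a_2)\mapsto F=M_1|_{D_1}\oplus M_2|_{D_2},\]
where $D_i=\{f_i=0\}$ is the spectral curve of $a_i$. We may scale both Higgs fields to zero, and the MCM condition is open. So it suffices to extend $\cP$ near the image of $Z_Y=Y\times_H\hig$. The substitution $\psi=\phi_G-a_2\iota$ identifies $Z_Y$ with $H^0(L)\times\cZ$, and we translate $y$ by $a_2$.

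The pair $(F,G)$ fails to be transverse only at the points $y=0$ over zeros of $\psi$. At a point of codimension at most two in $Z_Y$, the matrix of $G$ at such a zero is $y\iota-t\psi_1$. Lemma~\ref{strata} shows that some covector $\xi$ makes $\xi\iota$ and $\xi\psi_1$ independent. Thus $G$ is elementary there. The sheaves \eqref{local} glue, by uniqueness, to an MCM sheaf $\tP$ on an open set containing all these points. We claim that, up to a line bundle on $Z_Y$,
\begin{equation}\label{compare}
\tP|_{Z_Y}\simeq\bigoplus_m\pi_*\cL
\end{equation}
wherever the left side is defined. The sum is locally finite, because each component of $\cZ$ determines $m$. Both sides are MCM, so we need only compare them in codimension at most one.

Suppose $\psi$ has no zeros. Then $G|_{D_2}=E'/M$. Multiplication by $f_1$ identifies $G(-D_1)|_{D_2}$ with $\kappa\subset E'$. So $G|_{D_1}$ has derived direct image $E'/\kappa$, and
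\begin{equation}\label{lam}
\lambda(F\otimes G)=\lambda(M_1\otimes E'/\kappa)\otimes\lambda(M_2\otimes E'/M).
\end{equation}
This gives \eqref{compare} on that locus.

Now suppose $\psi$ has one simple zero, outside $\Sigma$. Choose a frame in which $\psi_{12}$ has a simple zero $t_1$. The first row of $y-\psi$ defines a section $p$ with
\[f_1(p)=-\psi_{22}(t_1),\qquad f_2(p)=\psi_{11}(t_1).\]
The sheaf $p^*F$ is a sum of two line bundles, supported on $f_1(p)=0$ and $f_2(p)=0$. In any factorization we have $\psi_{12}=v_1w_2$, so $v_1$ or $w_2$ is a unit. A factorization with $v_1=1$ exists exactly when $\psi_{22}(t_1)=0$, and it is unique. The same holds for $w_2=1$ and $\psi_{11}(t_1)=0$. Locally, $\coprod\cY_m$ is therefore the disjoint union of the same two closed substacks.

On the first, $G'|_{D_2}=E'/M$, and $f_1e_2=\psi_{12}e_1-\psi_{11}e_2$ generates $\kappa$. This gives an exact sequence
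\[0\to G'|_{D_1}\to E'/\kappa\to O_p\to0.\]
So \eqref{lam} extends to an isomorphism of its right side with $\lambda(F\otimes G')\otimes p^*M_1$, as \eqref{local} requires. On the second substack, $G'|_{D_1}=E'/\kappa$ and $f_2e_2$ generates $M$, and the same argument applies. This proves \eqref{compare}.

Finally, the graph of $Y\to\cU$ is a regular embedding, and so is its flat pullback $Z_Y\subset Y\times(\cU\times_H\hig)$. Apply Proposition~\ref{vanish} and Lemma~\ref{lift}.
\end{proof}

\subsection{Lowering the degree}
We now prove Theorem~\ref{main}(1) near a point $(F_0,G_0)\in Z^{good}$, for arbitrary $L$. The stack $\hig$ has dimension $d_1$ near $F_0$ and $G_0$, and $d=d_1+f$. Since the general spectral curve is integral, $H^0(L^2(\Sigma))\ne0$. Choose a reduced divisor $D$ of large degree $n$, avoiding $\Sigma$ and the base points of $L^2(\Sigma)$.

A subscript $1$ will refer to $L_1=L(D)$. We embed $\hig\subset\hig_1$ as the locus $\phi|_D=0$. On spectral data this is direct image along a finite map $\nu:C\to C_1$, which sends the fiber over $x\in D$ to the origin $o_x$. Proposition~\ref{large}, applied to $L_1$ and $F_0$, gives $\tP$ on $\Omega\subset\cU_1\times_{H_1}\hig_1$.

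Let $W_0$ be a small neighborhood of $(F_0,G_0)$ in $\cU_1\times_{H_1}\hig$. It is Gorenstein of dimension $d+n$, and $Z$ has codimension $n$ in it. Let $\rho:W\to W_0$ be the $(\p)^n$-bundle of rank one quotients $\gamma_x:E'_{G,x}\to\tau_x$, $x\in D$. Put
\begin{equation}\label{hecke}
G_\gamma=\ker\Big(\nu_*G\to\bigoplus_xO_{o_x}\otimes\tau_x\Big).
\end{equation}
The stack of pairs $(G,\gamma)$ has dimension $d_1+n$. It is cut out by $4n$ equations in the bundle of inverse modifications over $\hig_1$, which has dimension $d_1+5n$. So $(G,\gamma)\mapsto G_\gamma$ has finite Tor-dimension. After shrinking $W_0$, the sheaf $\tP(F,G_\gamma)$ is thus defined and MCM on $W$. Set
\[K=R\rho_*\Big(\tP(F,G_\gamma)\otimes\bigotimes_x\tau_x^{-1}\Big)[n].\]

\begin{lemma}\label{K}
\begin{enumerate}
\item $K$ is supported on $Z$.
\item Near $Z^{reg}$, the sheaf $H^0(K)$ is $\cP$ tensored with a line bundle that extends over $Z\cap W_0$.
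\end{enumerate}
\end{lemma}

Granting this, Lemma~\ref{top} shows that $K$ is a Cohen--Macaulay sheaf of codimension $n$. The ideal of $Z$ kills it generically, hence everywhere. A twist of $K$ is then the required extension of $\cP$. These local extensions glue by uniqueness, which proves Theorem~\ref{main}.

\begin{proof}[Proof of Lemma~\ref{K}]
(1) Fix $x\in D$. Let $\mathcal H$ classify inclusions $G'\subset G''$ in $\hig_1$ with quotient of length one at a point $p$ over $x$. It is a divisor in a $\p$-bundle over either copy of $\hig_1$. Its fiber over $0\in H_1$ is finite over the nilpotent cone except where $\phi(x)=0$. That locus is the nilpotent cone for $L_1(-x)$, of dimension one less. So $\mathcal H$ is flat over $H_1$.

For regular $F$, formula \eqref{P} gives
\[\tP(F,G')\simeq\tP(F,G'')\otimes(p^*F)^{-1}.\]
Both sides are MCM on the part of $\cU_1\times_{H_1}\mathcal H$ where they are defined and $F$ is regular over $x$. The isomorphism extends to that part, since nonregular $F$ occur in codimension two.

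At a point of $W_0\setminus Z$, some $\phi_F(x)$ with $x\in D$ is nonzero. It is nilpotent, hence regular. So $\tP(F,G_\gamma)$ is constant along the $\p$ indexed by $x$. Since $R\Gamma(\p,O(-1))=0$, the complex $K$ vanishes there.

(2) Work on a local presentation as a quotient by a general linear group, and fix a frame of $E'_F$ near $D$. Let $(F,G)\in Z^{reg}$. For each $x\in D$, choose a constant covector $\xi_x$ that is not an eigencovector of the $L$-valued field $\phi_F(x)$. Using $\xi_x$ as first coordinate, $\nu_*F$ is elementary at $o_x$. Lemma~\ref{model}, with the factors exchanged, gives nearby
\[\tP(F,G_\gamma)=\cP(F',\nu_*G)\otimes\bigotimes_x(o_x^*F')^{-1}\otimes\bigotimes_xp_x^*G_\gamma,\]
with $F'$ invertible. Pull back \eqref{hecke} along $p_x$ in the derived sense and twist by $\tau_x^{-1}$. This gives
\[R^1\Gamma(\p,p_x^*G_\gamma\otimes\tau_x^{-1})=O_{\{p_x=o_x\}}.\]
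So $H^0(K)$ is a line bundle on the closed substack where $p_x=o_x$ for all $x$.

This substack is $Z$. Indeed, for the $L_1$-valued field of $F$, its equations are $\phi_{11}(x)=\phi_{12}(x)=0$. The trace vanishes at $x$, so $\phi_{22}(x)=0$. The determinant vanishes to order two and $\phi_{12}'(x)$ is a unit, so $\phi_{21}(x)=0$.

On $Z^{reg}$ we have $\nu^*F'=F$, and hence $\lambda(F'\otimes\nu_*G)=\lambda(F\otimes G)$. The remaining factors differ from those of \eqref{P} by constant lines and by the kernels and images of the $\xi_x$. Now let $\xi$ vary in $(\p)^n$. We have identified $H^0(K)\otimes\cP^{-1}$ with a line bundle defined on all of $(\p)^n\times(Z\cap W_0)$, away from the divisors $R_x$ where $\xi_x$ is an eigencovector.

Over $Z^{reg}$, the eigencovectors form the pullback of the cover of $H$ given by a root of the characteristic polynomial at $x$. That cover is an affine space, by the choice of $x$. Each component of $Z^{reg}$ is smooth over $H$ with geometrically irreducible generic fiber. So $R_x$ is a prime divisor over each component. It is cut out by a binary quadratic form defined on all of $Z\cap W_0$, so $O(R_x)$ also extends. Restricting to a constant $\xi$ proves (2).
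\end{proof}

\section{The counterexample in rank three}

Let $r=3$, $\operatorname{char}k=0$, $X=\p$ and $L=O(-s-1)$ with $s\ge2$. Put $L'=K_X\otimes L^{-1}=O(s-1)$. Write $\Sigma=\Sigma_1\sqcup\Sigma_3$, with both $N_i=|\Sigma_i|$ large in terms of $s$.

An injection $L\to K_X$ embeds $h^{-1}(0)$ in the nilpotent cone of $T^*\fB$. Every covector in that cone vanishes on the deformations preserving some full flag. The cone is therefore isotropic, by Ginzburg's argument \cite{G}; see \cite{BKV} for the parabolic version. Hence $\dim h^{-1}(0)\le2N-9=f+3(s-1)$. The nonreduced spectral curves are those with $b_2=b_3=0$, of codimension $2N-5s-3$. Lemma~\ref{good} now gives the first assertion of Theorem~\ref{counter}. In particular $\hig$ is a local complete intersection, and $h$ is flat over reduced curves.

\subsection{Restriction to direct sums}
For the first variable take
\[Y=H^0(L(\Sigma_1))\times H^0(L(\Sigma_3)),\qquad F=\bigoplus_{i=1}^3O_X(k_i)|_{D_i},\qquad \mathbf k=(N_1-s,\,0,\,s).\]
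Here $D_1,D_2,D_3$ are the spectral curves of $a_1,0,a_3$, with pole divisors $\Sigma_1,\emptyset,\Sigma_3$. The underlying bundles are
\[E=O(-s)\oplus O\oplus O(s-N_3),\qquad E'=O(N_1-s)\oplus O\oplus O(s).\]
Only the middle diagonal entry contributes to $H^1(\Hom(E,E')\otimes L)$. So this space is $k^s$, with trivial action of the torus $\mathbb G_m^3\subset\operatorname{Aut}F$.

For the second variable let $V=k^3$. Choose $\varepsilon_x\in V^\vee$ for $x\in\Sigma_1$ and $e_x\in V$ for $x\in\Sigma_3$. They define modifications $E\subset V\otimes O\subset E'$: sections of $E$ are killed by $\varepsilon_x$ at $x$, and sections of $E'$ may have a simple pole along $e_x$. Let $B$ be a small affine open set of such choices on which:
\begin{itemize}
\item all $\varepsilon_x(e_{x'})$ are nonzero;
\item for $j\le s$, any $3(j+1)$ of the functionals $u\mapsto\varepsilon_x(u(x))$ on $V\otimes H^0(O(j))$ are independent, and likewise for the $e_x$.
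\end{itemize}
By Serre duality $H^1(\Hom(E,E')\otimes L)=0$. So the Higgs fields form a vector bundle $\cA\to B$, which we may assume trivial. It maps smoothly to the smooth locus of $\hig$.

Let $Z^\circ\subset Z_Y=Y\times_H\cA$ be given by $a_1\ne0$ and $a_3\ne0$. The spectral curves are reduced there. So $Z^\circ$ is flat over $Y$, of dimension $\dim B+N-5s+3$. Theorem~\ref{reduced} gives an MCM sheaf $\cS$ on $Z^\circ$. Where $G$ is invertible, $\mathbb G_m^3$ acts on $\cS$ by the multidegree of $G$. Hence $\cS=\bigoplus\cS_m$, where $\cS_m$ has rank one on the union $Z_m$ of the components of multidegree $m$.

\begin{Proposition}\label{class}
There is $m$ such that $H^1(Z^\circ,\cS_m)\ne0$ and $H^i(Z^\circ,\cS_m)=0$ for $8\le i\le s+8$.
\end{Proposition}

We first deduce the theorem from this.

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $\cP$ has an MCM extension to $\hig\times_H\cA$. For a large divisor $R$, the Higgs stack $\hig_R$ for $L(R)$ is smooth along $Y$. In it, $\hig$ is the zero locus of the polar part along $R$, which is a regular section of a bundle of rank $q=9\deg R$. The extension therefore has projective dimension $\dim H+q$ on $\hig_R\times\cA$.

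For the underlying bundles of $F$, choose a torus-stable complement $A'$ to the $L$-valued fields among the $L(R)$-valued fields. It has dimension $q-s$. Let $P'$ be the derived pullback of the extension to the smooth affine scheme $\mathcal X=Y\times A'\times\cA$. It is an equivariant complex of Tor-amplitude in $[-\dim H-q,0]$, supported on $Z_Y$.

Put $T=Z_Y\setminus Z^\circ$. By the bound on the fibers of $h$,
\[\operatorname{codim}_{\mathcal X}T\ge\dim H+(q-s)+\min_i(N_i-s)-3(s-1).\]
So local cohomology of $P'$ along $T$ vanishes in degrees at most $8$, and
\begin{equation}\label{zero}
H^i(\mathcal X\setminus T,P')=0\qquad(1\le i\le7).
\end{equation}

Off $T$ the Poincar\'e sheaf is flat over the first factor. The Koszul resolution of $\hig\subset\hig_R$ then shows that the cohomology sheaf of $P'$ in degree $-j$ is $\cS\otimes\bigwedge^jk^s$. In weight $m$ we obtain a spectral sequence with
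\[E_2^{i,-j}=H^i(Z^\circ,\cS_m)\otimes\textstyle\bigwedge^jk^s.\]
Take the largest $i\in[1,7]$ with $H^i(Z^\circ,\cS_m)\ne0$. No differential enters $E^{i,0}$. Those leaving it have targets $E^{i+j+1,-j}$ with $1\le j\le s$, which vanish by Proposition~\ref{class} and the choice of $i$. This contradicts \eqref{zero}.
\end{proof}

\subsection{A small modification of $Z_m$}
Let $Q$ be the Laumon space of flags of subsheaves
\[M\xrightarrow{\ v\ }W\xrightarrow{\ \alpha\ }V\otimes O\]
of ranks $1$ and $2$, both of degree $-1$. Since $W\simeq O\oplus O(-1)$, the variety $Q$ is a tower with fibers $\mathbf P^2,\mathbf P^3,\mathbf P^2$. One chooses in turn lines $\ell\subset V$, $\ell'\subset(V/\ell)\otimes H^0(O(1))$ and $h_1^{-1}\subset H^0(W(1))$. We regard these as line bundles on $Q$. Then
\[0\to\ell\boxtimes O\to W\to\ell'\boxtimes O(-1)\to0,\qquad M=h_1^{-1}\boxtimes O(-1).\]
Put $h_3=(\ell\ell')^{-1}$. The tower gives $\dim Q=7$ and $\omega_Q=(h_1h_3)^{-3}$.

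Let $\xi=\bigwedge^2\alpha$, viewed as a covector. Each of $\alpha v$ and $\xi$ has at most one zero. The locus $\Delta\subset Q$ where they have a common zero is irreducible of dimension $5$. Its points are given by that zero, a plane $P\subset V$, and two lines in $P$. In suitable bases, with the zero at $t=0$,
\begin{equation}\label{normal}
\alpha=\operatorname{diag}(1,t):W\to P\otimes O,\qquad v=(\mu t,\mu'),\qquad(\mu,\mu')\in k^2\setminus0.
\end{equation}

Consider meromorphic $L$-valued maps $\beta_1:W\to M$ and $\beta_2:V\otimes O\to W$ such that $v\beta_1-\beta_2\alpha$ is a scalar $a_3$. Then $\phi=a_3+\alpha\beta_2$ preserves the flag, with eigenvalues $a_1=\beta_1v$, $0$ and $a_3$. Define
\[\mathcal T=\big(\Hom(M,W)\oplus\Hom(W,V\otimes O)\big)/\mathfrak{sl}(W),\qquad \cV=H^0(X,\mathcal T\otimes L').\]
The sheaf $\mathcal T$ is flat over $Q$ and globally generated along $X$, so $\cV$ is a vector bundle. Its rank is $5s+4$. By Serre duality, polar parts of $(\beta_1,\beta_2)$ that satisfy the equation have an obstruction in $\cV^\vee$. They come from a solution exactly when it vanishes, and the solution is unique.

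We prescribe simple poles, with residues $\rho_x$ in the following rank four bundles $\mathcal E_x$. We also define sections $s_x$ of $\mathcal E_x\otimes h_x$, where $h_x=h_i$ for $x\in\Sigma_i$.
\begin{itemize}
\item For $x\in\Sigma_1$, let $\mathcal E_x=\operatorname{Hom}(W_x,M_x)\oplus W_x$. The element $(u',v')$ stands for the residues $(u',v'\otimes\varepsilon_x)$. Put $s_x=(\varepsilon_x\alpha_x,v_x)$.
\item For $x\in\Sigma_3$, let $\mathcal E_x=\operatorname{Hom}(V/e_x,W_x)$. Here $\beta_1$ is regular and $\rho_x$ is the residue of $\beta_2$. Let $s_x$ be the adjugate of $W_x\to V/e_x$.
\end{itemize}
The zero loci $Q_x$ of $s_x$ are smooth of codimension four. For $x\in\Sigma_1$, the conditions are $\varepsilon_x(\ell)=0$, $\varepsilon_x(\ell'(x))=0$ and $v_x=0$. So $Q_x$ is a bundle of planes in the $\mathbf P^3$'s, over a line. For $x\in\Sigma_3$, they are $\ell=ke_x$ and $\ell'(x)=0$. So $Q_x$ is a union of fibers of the last step of the tower. The $Q_x$ are pairwise disjoint.

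Over $Q\times B$ form the smooth variety
\[\mathcal R=\{(c_x:c'_x)\in\mathbf P(O\oplus h_x^{-1}),\ \rho_x\in\mathcal E_x\ :\ c_x\rho_x=c'_xs_x\text{ for all }x\}.\]
Let $\mathsf E=\sum_x\{c_x=0\}$. Its complement is the total space of $\bigoplus h_x^{-1}$, with coordinates $z_x=c'_x/c_x$. Residues $z_xs_x$ satisfy the equation and make $\phi$ a map $E\to E'\otimes L$. By continuity the same holds on $\mathcal R$. Let $\cY\subset\mathcal R$ be the zero locus of the obstruction. We obtain $\pi:\cY\to Z_Y$. It is proper, since the injectivity of $v$ and $\alpha$ makes $(\beta_1,\beta_2)\mapsto(\phi,a_3)$ a linear embedding.

\begin{lemma}\label{small}
The scheme $\cY$ is a normal irreducible local complete intersection of the expected dimension, with torsion-free class group. Over $Z^\circ$ it maps birationally onto some $Z_m$, and $\pi$ is quasi-finite there outside codimension two in $\cY$. The codimension of $\cY\setminus\pi^{-1}(Z^\circ)$ tends to infinity with $\min N_i$.
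\end{lemma}
\begin{proof}
Off $\mathsf E$ the equations are linear in the $z_x$. Their transpose sends $\delta=(\delta v,\delta\alpha)\in\cV$ to the numbers
\[\varepsilon_x\big(\delta(\alpha v)(x)\big)\quad(x\in\Sigma_1),\qquad \delta\xi(x)(e_x)\quad(x\in\Sigma_3).\]
By the choice of $B$, the kernel is $\{\delta(\alpha v)=\delta\xi=0\}$. Near a point where $\xi\ne0$ or $\alpha v\ne0$, such a variation comes from $\mathfrak{sl}(W)$. So the kernel is zero off $\Delta$.

In the situation \eqref{normal}, the condition $\delta\xi=0$ means that $\delta\alpha=\alpha\eta$ with $\eta$ traceless. Modulo $\mathfrak{sl}(W)$, such an $\eta$ is a multiple of $t^{-1}E_{21}$, and $\eta v$ is regular. So the kernel is a line, with $\delta v=-\eta v$. If the flag also lies in $Q_x$, this variation changes $s_x$, so it pairs nontrivially with $\mathcal E_x$.

Thus $\cY$ is the union of a vector bundle of the expected dimension over $(Q\setminus\Delta)\times B$ and of strata of dimension one less. These strata are a vector bundle over $\Delta\times B$ and the components of $\mathsf E\cap\cY$. Hence $\cY$ is an integral local complete intersection of dimension $\dim B+N-5s+3$.

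Fix a point of $Z^\circ$. It determines the saturated flag. The equations show that the zeros of $\alpha v$ and $\xi$ lie in $\Sigma$ or where two eigenvalues agree. So there are finitely many possible flags outside $\Delta$. On $\Delta$, with zero $x_1\notin\Sigma$, the remaining choice is a $\phi(x_1)$-stable line $\ell\subset P$. There are finitely many if $a_1(x_1)\ne0$.

We check that $a_1(x_1)$ is not identically zero over $\Delta$. Let $u$ be a section of $L'(x_1)$ with a pole at $x_1$. By the residue theorem, $a_1(x_1)$ is proportional to $\sum_{x\in\Sigma_1}z_x\varepsilon_x(u\alpha v(x))$. If this were a combination of the equations, some $\delta$ would have $\delta\xi=0$ and $\delta(\alpha v)=u\alpha v$. But then $\delta(\alpha v)=\alpha(\eta v+\delta v)$ has its value at $x_1$ in $\ell$. This is impossible when $\mu'\ne0$.

Finally, $(c_x:c'_x)$ is determined unless $\rho_x=s_x=0$, a locus of codimension at least three. This proves the assertion on quasi-finiteness.

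At the generic point of a component of $Z^\circ$, the multidegree of $G$ and the degrees of the eigenflag determine each other. There all residues of $a_1$ on $\Sigma_1$ and of $a_3$ on $\Sigma_3$ are nonzero. So the residue of $\phi$ has image $M_x$ on $\Sigma_1$ and kernel $W_x$ on $\Sigma_3$. If the flag has degrees $(-1,-1)$, this gives a unique point of $\cY$. Hence $\pi$ is birational onto one $Z_m$.

At a codimension one point of $Z^\circ$, either $G$ is invertible, or the point lies over the generic point of $Y$ and $G$ fails to be invertible at one node. In the first case $Z^\circ$ is smooth. In the second it has two smooth branches of different multidegrees. So $Z_m$ is regular in codimension one.

For $x\in\Sigma_1$, the residue of $a_1$ is $z_x\varepsilon_x(\alpha v(x))$, and at most five of the second factors vanish. So $a_1=0$ forces all but five of these $z_x$ to vanish. The same holds for $a_3$. As the rank of $\cV$ is fixed, this gives the last assertion of the lemma.

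It follows that $\cY$ is regular in codimension one, hence normal. The units on its open stratum come from $B$. Its class group is therefore an extension of $\Pic Q=\mathbb Z^3$ by the free group on the boundary divisors.
\end{proof}

\subsection{The line bundle and its cohomology}

\begin{lemma}\label{bundle}
Let $\cL=(h_1h_3)^{-2}(\mathsf E)$ on $\cY$. Then $R\pi_*\cL\simeq\cS_m$ on $Z^\circ$.
\end{lemma}
\begin{proof}
After twisting by $L'$, the three bundles defining $\mathcal T$ have determinants of cohomology $\ell^{s+1}\ell'^{\,s}h_1^{2s+1}$, $\ell^{-3s}\ell'^{\,-3s-3}$ and $\ell^2\ell'^{\,-2}$. So $\det\cV=(h_1h_3)^{2s+1}$. In the chart $z_x=c_x^{-1}$, $s_x=c_x\rho_x$, the form $dz_x\wedge d^4s_x$ vanishes to order two along $c_x=0$. Adjunction gives
\[\omega_{\cY}=(h_1h_3)^{-2s-4}\,h_1^{N_1}h_3^{N_3}(2\mathsf E).\]

By Lemma~\ref{small}, $\cS_m$ defines a divisor class $\cL(\mathbf k)$ on $\cY$. The same construction applies to any triple of degrees $\mathbf k$. Up to $O_S(-2)$, the dual of $F$ is the direct sum with degrees $k_i^\vee=-k_i-2l-N+N_i$, where $N_2=0$. That twist changes $\cP$ by a line bundle from $\cA$, which is trivial. The dualizing sheaf of $Z^\circ$ is trivial too. So Theorem~\ref{reduced} gives
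\[\cL(\mathbf k)\otimes\cL(\mathbf k^\vee)=\omega_{\cY}.\]

Fix $x_0\notin\Sigma$. In codimension one, $\phi(x_0)$ is regular, and either $G$ is invertible or the curve is smooth over $x_0$. By \eqref{P} and Theorem~\ref{reduced}, increasing $k_i$ by one tensors $\cL(\mathbf k)$ by the cokernel of $\phi(x_0)-a_i(x_0)$. For $i=3$ this is $V/W_{x_0}=h_3$. For $i=1$ it is isomorphic to the kernel, $M_{x_0}=h_1^{-1}$. Increasing all three degrees has no effect. Hence
\[\cL(\mathbf k)^2=\omega_{\cY}\otimes h_1^{N_1-2k_1}h_3^{2k_3-N_3}=(h_1h_3)^{-4}(2\mathsf E).\]
The class group has no torsion, so $\cL(\mathbf k)=\cL$. Since $\pi$ contracts no divisor, $\pi_*\cL=\cS_m$.

The description in Lemma~\ref{small} shows that the fibers over $Z^\circ$ have dimension at most one. The positive-dimensional ones lie over a set $T'$ of codimension at least three, whose preimage has codimension at least two. So $R^1\pi_*\cL$ injects into $\mathcal H^2_{T'}(\cS_m)$. This vanishes because $\cS_m$ is MCM.
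\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
By Lemmas~\ref{small} and~\ref{bundle}, $H^i(Z^\circ,\cS_m)=H^i(\cY,\cL)$ for $i\le s+8$.

Let $I_x$ be the ideal of $Q_x$, with $I_x^j=O$ for $j\le0$. The chart $c'_x\ne0$ of $\mathcal R$ is given by the extended Rees algebra of $I_x$. The \v Cech complex of the two charts shows that the derived direct image of $O(\mathsf E)$ on $Q\times B$ is the graded sheaf
\[\bigoplus_jR_j=\bigotimes_x\Big(\bigoplus_{j\ge0}I_x^{j-1}h_x^j\Big).\]
So $R\Gamma(\cY,\cL)$ is computed on $Q\times B$ by a Koszul complex in nonpositive degrees. It vanishes above degree $\dim Q=7$. The part of weight two for the scaling of the residues is the hypercohomology of
\[\Big[\textstyle\bigwedge^2\cV\to\cV\otimes R_1\to R_2\Big]\otimes(h_1h_3)^{-2},\]
placed in degrees $-2,-1,0$.

Put $\mathbf w=H^0(X,W(s))$, an extension of $\ell'^{\,\oplus s}$ by $\ell^{\oplus(s+1)}$. There is an exact sequence $0\to\mathbf w\otimes h_1\to\cV\to\cV'\to0$, with $\cV'$ pulled back from the second stage of the tower. Terms of degree $-1$ or $-2$ in $h_1$ are acyclic. So are terms of degree $0$ in $h_1$ and of degree $1$, $2$ or $3$ in $\ell'$.

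For $R_2$, the line bundles that occur are $h_1^{-2}$, $(h_1h_3)^{-1}$ and $h_3^{-2}=\ell^2\ell'^{\,2}$. All are acyclic. The ideals make no difference. Indeed, $h_1^{-2}|_{Q_x}$ for $x\in\Sigma_3$ and $h_3^{-2}|_{Q_x}$ for $x\in\Sigma_1$ have degree $-2$ on the planes that fiber $Q_x$.

For $\cV\otimes R_1$, only $\mathbf w\otimes h_3^{-2}$ remains. It is filtered by copies of $\ell^3\ell'^{\,2}$ and $\ell^2\ell'^{\,3}$, so it is acyclic.

For $\bigwedge^2\cV$, only $\bigwedge^2\mathbf w\otimes h_3^{-2}$ remains. It is filtered by copies of $\ell^4\ell'^{\,2}$ and $\ell^3\ell'^{\,3}$, and by $\binom s2$ copies of $\ell^2\ell'^{\,4}$. The last is the relative canonical bundle of the $\mathbf P^3$-bundle over $\mathbf P^2$. Its cohomology is $k$, in degree three.

The weight two part of $H^1(\cY,\cL)$ is therefore locally free of rank $\binom s2$ over $B$. It is nonzero because $s\ge2$.
\end{proof}

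\begin{thebibliography}{99}
\bibitem{A} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013); arXiv:1001.3868.
\bibitem{BKV} D. Baraglia, M. Kamgarpour, R. Varma, \emph{Complete integrability of the parahoric Hitchin system}, arXiv:1608.05454.
\bibitem{F} D. Fang, \emph{On Fourier--Mukai transforms of upward flows for Hitchin systems}, arXiv:2504.04309.
\bibitem{G} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001), 511--519.
\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, arXiv:math/0511279.
\bibitem{K} J. Koll\'ar, \emph{Grothendieck--Lefschetz type theorems for the local Picard group}, arXiv:1211.0317.
\bibitem{La} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
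\bibitem{L1} M. Li, \emph{Construction of the Poincar\'e sheaf on the stack of rank two Higgs bundles of $\p$}, arXiv:1709.05292.
\bibitem{L2} M. Li, \emph{Construction of the Poincar\'e sheaf on the stack of rank 2 Higgs bundles}, arXiv:1801.02993.
\bibitem{MRV1} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{MRV2} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians II}, arXiv:1308.0564.
\bibitem{M} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{T1} Y. Toda, \emph{A proof of Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves}, arXiv:2602.09359.
\bibitem{T2} Y. Toda, \emph{The Dolbeault geometric Langlands correspondence for type $A$ groups beyond the elliptic locus}, arXiv:2606.28878.
\end{thebibliography}
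\end{document}
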